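\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Equivariant K\"ahler Classes and Rigid Supersymmetry on Curved Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we determine which four-manifolds can carry an $N=1$ gauged sigma
model with a Fayet-Iliopoulos term or a nonexact K\"ahler form. We allow
arbitrary local curvature couplings, with any number of derivatives, and assume
neither a supergravity origin nor a Killing spinor equation. We prove that if the
equivariant K\"ahler class is nontrivial, then in Lorentzian signature every
supersymmetry parameter must solve the Killing spinor equation of new minimal
supergravity. Such a model preserves at most one Killing spinor of AdS$_4$, and a
Euclidean version of the argument shows that it preserves none on $S^4$.
Conversely, every model with trivial class can be placed on AdS$_4$ with two
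supercharges. This includes models without a global K\"ahler potential, to which
the known AdS$_4$ Lagrangians do not apply. We also discuss the background
principle in this setting.
\end{abstract}


\newpage
\tableofcontents
\newpage

\section{Introduction}

A supersymmetric field theory in Minkowski space need not have a supersymmetric
counterpart on a curved spacetime. For example, an $N=1$ sigma model on AdS$_4$
must have an exact K\"ahler form \cite{ajkl,fs,bk}. Jia and Sharpe \cite{js}
extended this constraint to gauge theories. Working in the rigid limit of old
minimal supergravity, they showed that on AdS$_4$ and $S^4$ the Fayet-Iliopoulos
parameters must vanish, so that the K\"ahler form of the quotient is exact.

These constraints were derived with all four supercharges, and from either a
two-derivative ansatz or supergravity. Festuccia and Seiberg \cite{fs} argued more
generally that a theory without a Ferrara-Zumino multiplet \cite{ks} cannot live
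on AdS$_4$, again by coupling it to supergravity. Later work classified
supergravity backgrounds with fewer supercharges \cite{dfs,ktz,ckmtz,lpr,df}. It
is stated in \cite{dfs} that the supergravity procedure captures all deformations
of a flat theory, and a more general spinor equation was proposed in
\cite{triendl}. We know of no proof that covers arbitrary local couplings. Nor do
we know of a construction showing that exactness alone is enough for supersymmetry
on AdS$_4$.

In this paper we address both points. The K\"ahler form and the moment map define
a class $[\omega_G]\in H^2_G(X;\mathbb{R})$, where $X$ is the target and $G$ the
gauge group. The constraint of \cite{js} implies $[\omega_G]=0$. We prove the
following.
\begin{enumerate}
\item If $[\omega_G]\neq 0$, then on any Lorentzian four-manifold, and for any
local curvature couplings, the supersymmetry parameters solve the new minimal
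Killing spinor equation. Two supercharges with pointwise independent spinors then
force the spacetime to be locally a Lie group.
\item If $[\omega_G]\neq 0$, then on a closed Riemannian four-manifold of nonzero
Euler characteristic, no supercharge can square to a nonzero isometry. In
particular, no single Killing spinor of $S^4$ survives.
\item A generic pair of Killing spinors can be preserved on global AdS$_4$ if and
only if $[\omega_G]=0$. The same holds for the two Poincar\'e supercharges on the
Poincar\'e patch.
\end{enumerate}
The last statement does not follow from the known Lagrangians. Those require a
global K\"ahler potential, and we shall see that exactness does not provide one.

Several ingredients come from earlier work. The string current that represents
$[\omega_G]$ in the flat supersymmetry algebra is described in \cite{ds}. The
condition we derive on spinor bilinears is a generalized calibration condition
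\cite{gpt}, and our method of extracting it is an elementary case of local field
theory cohomology \cite{bbh}. For the converse we use the affine bundle of
\cite{js} and the auxiliary chiral field of \cite{hklr}; an enlarged target space
also appears in \cite{ajkl}. Position-dependent couplings preserving two
supercharges are familiar from Janus configurations \cite{gw}.

Section~\ref{sect:review} reviews the flat models and defines what it means to
place one on a curved manifold. Section~\ref{sect:nontrivial} treats nontrivial
classes, and section~\ref{sect:trivial} trivial ones. In
section~\ref{sect:background} we return to the background principle of
\cite{ajkl,js}. The spinor algebra is collected in an appendix.

Our analysis is classical. As in \cite{ajkl,fs,js}, we do not impose boundary
conditions, so invariance always means invariance up to a total derivative.

\section{Review of gauged sigma models}
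\label{sect:review}

\subsection{The flat theory}

We use the conventions of \cite{wb}, with the orientation fixed in the appendix.
Let $X$ be a K\"ahler manifold with K\"ahler form
$\omega=ig_{i\bar\jmath}\,d\phi^i\wedge d\bar\phi^{\bar\jmath}$. Capital indices
$I,J$ denote real coordinates on $X$. A compact group $G$ acts by holomorphic
isometries, with Killing vectors $k_a$ and equivariant moment map $\mu_a$,
$d\mu_a=\iota_{k_a}\omega$. The additive constants in $\mu_a$ are the
Fayet-Iliopoulos parameters. Let $W$ be an invariant superpotential. With
$D_m\phi=\partial_m\phi-A^a_mk_a$, the Lagrangian is
\begin{equation} \label{flat}
\begin{split}
\mathcal{L}_0={}&-g_{i\bar\jmath}D_m\phi^iD^m\bar\phi^{\bar\jmath}
-\tfrac14F^a_{mn}F^{a\,mn}-\tfrac12\mu_a\mu_a
-g^{i\bar\jmath}W_i\bar W_{\bar\jmath}\\
&-ig_{i\bar\jmath}\bar\chi^{\bar\jmath}\bar\sigma^mD_m\chi^i
-i\bar\lambda^a\bar\sigma^mD_m\lambda^a+\cdots,
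\end{split}
\end{equation}
where the omitted fermion terms contain no derivatives.

We write a supersymmetry variation as $\theta Q_\zeta$, with $\theta$ a real
Grassmann constant and $\zeta$ a commuting spinor. The bosons $\varphi=(\phi,A)$
vary into fermions, without derivatives. On bosonic configurations the fermions
vary as
\begin{equation} \label{susy}
Q\chi^i=\sqrt2\left(i\sigma^m\bar\zeta D_m\phi^i
-g^{i\bar\jmath}\bar W_{\bar\jmath}\,\zeta\right),\qquad
Q\lambda^a=\left(\sigma^{mn}F^a_{mn}-i\mu_a\right)\zeta .
\end{equation}
On the bosons $Q^2=2i\delta_K$, where
\begin{equation}
K^m=\zeta\sigma^m\bar\zeta,\qquad \delta_K\phi^I=K^nD_n\phi^I,\qquad
\delta_KA^a_m=K^nF^a_{nm}.
\end{equation}

\subsection{The equivariant K\"ahler class}

An equivariant two-form is a pair $\gamma=(\gamma_{IJ},\gamma_a)$, consisting of
an invariant two-form and an equivariant map $X\to\mathfrak{g}^*$. It defines a
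gauge-invariant two-form on spacetime,
\begin{equation}
\gamma[\varphi]_{mn}=\gamma_{IJ}D_m\phi^ID_n\phi^J+\gamma_aF^a_{mn}.
\end{equation}
For an invariant one-form $\alpha$, set $d_G\alpha=(d\alpha,-\alpha(k_a))$. Then
\begin{equation} \label{dG}
(d_G\alpha)[\varphi]=d\left(\alpha_ID\phi^I\right).
\end{equation}
The pair $\omega_G=(\omega,\mu)$ is equivariantly closed, and
$\Omega=\omega_G[\varphi]$ is dual to the string current. In the Cartan model of
equivariant cohomology \cite{gs}, $[\omega_G]=0$ means that there is an invariant
one-form $\alpha$ with
\begin{equation} \label{exact}
\omega=d\alpha,\qquad \mu_a=-\alpha(k_a).
\end{equation}

For trivial $G$ this is exactness of $\omega$. For a linear gauge theory it is the
vanishing of the Fayet-Iliopoulos parameters. In general it makes the K\"ahler
form of $\mu^{-1}(0)/G$ exact, because $\alpha$ descends to the quotient. The
constraint of \cite{js} says that $\mu_a=ik_a^i\partial_i\mathcal{K}$ for a global
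invariant K\"ahler potential $\mathcal{K}$. This gives (\ref{exact}) with
$\alpha=\frac i2(\bar\partial-\partial)\mathcal{K}$.

Now suppose $[\omega_G]\neq0$. Every class in $H_2(EG\times_GX)$ is represented by
a closed oriented surface $\Sigma$, and a map from $\Sigma$ to $EG\times_GX$
defines a $G$ bundle with a section of the associated $X$ bundle. Hence there is a
field configuration $\varphi_0$ on some $\Sigma$ with
$\int_\Sigma\omega_G[\varphi_0]\neq0$. Fix one, and define
\begin{equation} \label{ell}
\ell(\gamma)=\frac{\int_\Sigma\gamma[\varphi_0]}{\int_\Sigma\omega_G[\varphi_0]}.
\end{equation}
This functional is defined on all equivariant two-forms and commutes with
differentiation in parameters. It satisfies $\ell(\omega_G)=1$, and
$\ell(d_G\alpha)=0$ by (\ref{dG}).

\subsection{Curved completions}

We take the large-radius expansion of \cite{fs}, section~1, as the meaning of
placing a theory on a curved space. Let $(M,h)$ be a connected oriented spin
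four-manifold, and give it the metric $r^2h$.

Call an expression \emph{local} if it is a formal power series in $1/r$ whose
terms are gauge-covariant polynomials in the fermions, the field strength and
covariant derivatives of the fields. The coefficients of these polynomials are
arbitrary smooth tensors on $M\times X$, independent of $r$ in an orthonormal
frame. A derivative that falls on their explicit position dependence, or on a
parameter $\zeta(x)$, costs a factor $1/r$. The spacetime curvature costs $1/r^2$.

\medskip\noindent\textbf{Definition.}
Let $\mathcal{S}$ be a real vector space of spinor fields on $M$. A
\emph{completion} of (\ref{flat}) preserving $\mathcal{S}$ consists of the
following.
\begin{enumerate}
\item[(i)] A gauge-invariant action whose Euler-Lagrange expressions are local and
agree at order $r^0$ with those of the minimally coupled $\mathcal{L}_0$. The
Lagrangian need only exist patchwise, so Chern-Simons and Wess-Zumino terms are
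allowed.
\item[(ii)] For each $\zeta\in\mathcal{S}$, a local symmetry $Q_\zeta$ that agrees
at order $r^0$ with the flat transformation with parameter $\zeta(x)$.
\item[(iii)] Closure on isometries. The vector $K=\zeta\sigma\bar\zeta$ is
Killing, and on bosonic configurations
\begin{equation} \label{closure}
Q_\zeta^2\varphi=2i\delta_K\varphi
+\frac1r\left(v+\delta_\epsilon\varphi+\mathcal{M}E\right)+O(r^{-2}).
\end{equation}
\end{enumerate}
Here $E$ denotes the bosonic Euler-Lagrange expressions with the fermions set to
zero. The term $v$ is any transformation without derivatives of the fields, such
as a flavor or R-symmetry. The term $\delta_\epsilon\varphi$ is a gauge
transformation with a local parameter. Finally, $\mathcal{M}$ is a skew-adjoint
local differential operator, which allows for closure on shell.

\medskip
No spinor equation is imposed, and the number of derivatives is not bounded. In
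Euclidean signature, $\bar\zeta$ is independent of $\zeta$, all coefficients may
be complex, and the tensor $\epsilon_{mnpq}$ acquires a factor of $i$.

\section{Models with nontrivial class}
\label{sect:nontrivial}

\noindent\textbf{Theorem 1.} \emph{Suppose $[\omega_G]\neq0$. In either signature,
every completion determines a vector field $V$ on $M$ such that
\begin{equation} \label{main}
\nabla_mK_n=\epsilon_{mnpq}K^pV^q,\qquad \nabla_mV^m=0
\end{equation}
for all $\zeta\in\mathcal{S}$. In Lorentzian signature $V$ is real.}

\medskip
The idea is to square a supersymmetry and keep only the part of the resulting
identity that measures string charge. The unknown couplings enter that part
through a single vector field.

\subsection{Extracting the string charge}

Give each derivative of a field weight one, and $F_{mn}$ weight two. Reordering
derivatives preserves weight up to spacetime curvature terms, which are
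$O(r^{-2})$. The weight-two part of a gauge-invariant bosonic local expression $P$
has a unique decomposition
\begin{equation}
P^{(2)}=\tfrac12\gamma^{mn}[\varphi]_{mn}
+s^{mn}_{IJ}D_m\phi^ID_n\phi^J+t^{mn}_ID_{(m}D_{n)}\phi^I .
\end{equation}
Here $s$ and $t$ are symmetric in $m,n$, while $\gamma^{mn}=-\gamma^{nm}$ is an
equivariant two-form depending on the point of $M$. Define
\begin{equation}
\Pi^{mn}(P)=\ell(\gamma^{mn}).
\end{equation}
This is a tensor on $M$, with no dependence on the fields.

\medskip\noindent\textbf{Lemma 1.} \emph{For any gauge-invariant bosonic local
vector $N^l$,}
\begin{equation}
\Pi^{mn}(\nabla_lN^l)=\nabla_l\Pi^{mn}(N^l)+O(r^{-2}).
\end{equation}

\noindent\emph{Proof.} When $\nabla_l$ acts on the explicit position dependence of
$N^l$, it preserves weight and gives the right side. When it acts on the fields,
it raises weight by one. So only the weight-one part $b^{lm}_ID_m\phi^I$ of $N^l$
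can contribute. The part of $b^{lm}$ symmetric in $l,m$ contributes only to $s$
and $t$. By (\ref{dG}), the antisymmetric part contributes $d_Gb^{[mn]}$ to
$\gamma^{mn}$, and $\ell$ annihilates this. $\square$

\medskip
In particular, if $N=O(1/r)$ then $\Pi(\nabla\cdot N)=O(r^{-2})$.

\subsection{Squaring a supersymmetry}

Let $\psi$ denote all the fermions, and expand
\begin{equation}
Q\varphi=R\psi+O(\psi^3),\qquad Q\psi=\Psi+O(\psi^2).
\end{equation}
Let $\mathcal{D}\psi$ be the part of the fermionic Euler-Lagrange expression that
is linear in $\psi$. Write $\langle\cdot,\cdot\rangle$ for pointwise contraction,
and $T$ for the transpose under integration by parts. Since the fermions
anticommute, $\mathcal{D}^T=-\mathcal{D}$.

At first order in $\psi$, invariance says that
$\langle E,R\psi\rangle+\langle\Psi,\mathcal{D}\psi\rangle$ is patchwise a
divergence. Varying $\psi$ gives the pointwise identity
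\begin{equation} \label{noether}
R^TE=\mathcal{D}\Psi .
\end{equation}
Both sides are local, so this identity holds globally even if the Lagrangian is
not globally defined.

Contract (\ref{noether}) with the commuting spinors $\Psi$, and integrate by parts
covariantly. At order $r^0$ the operator $R$ has no derivatives. So the left side
is $\langle E,R\Psi\rangle=\langle E,Q^2\varphi\rangle$, up to the divergence of
an $O(1/r)$ local vector. The right side is the divergence of a local vector,
because $\mathcal{D}$ is skew. At order $r^0$ that vector comes only from the
kinetic terms in (\ref{flat}). Thus
\begin{equation}
\langle E,Q^2\varphi\rangle=\nabla_l\left(-ij^l+O(1/r)\right),
\end{equation}
where
\begin{equation} \label{j}
j^l=g_{i\bar\jmath}(Q\bar\chi^{\bar\jmath})\bar\sigma^l(Q\chi^i)
+(Q\bar\lambda^a)\bar\sigma^l(Q\lambda^a)
\end{equation}
is evaluated on the flat transformations (\ref{susy}).

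Now insert (\ref{closure}). Gauge invariance gives the Noether identity
\begin{equation} \label{gauge}
D_mE^m_a=k_a^IE_I ,
\end{equation}
so $\langle E,\delta_\epsilon\varphi\rangle=\nabla_m(\epsilon^aE_a^m)$. The term
$\langle E,\mathcal{M}E\rangle$ is also the divergence of a local vector, since
$\mathcal{M}$ is skew. We obtain
\begin{equation} \label{identity}
\langle E,\delta_K\varphi\rangle+\frac{1}{2ir}\langle E,v\rangle
=\nabla_l\left(-\tfrac12j^l+O(1/r)\right)+O(r^{-2}).
\end{equation}
We apply $\Pi$ to each term.

On the right, the appendix shows that the weight-two part of $j^l$ is
$\epsilon^{lpmn}K_p\Omega_{mn}$, plus a term of type $s$. Hence
$\Pi^{mn}(j^l)=2\epsilon^{lpmn}K_p$. By Lemma 1 the right side gives
$-\epsilon^{mnlp}\nabla_lK_p+O(r^{-2})$.

In the term with $v$ we may use the flat field equations. The flat $E^m_a$ has no
part of weight two, and the weight-two part of the flat $E_I$ is proportional to
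$g_{IJ}D^mD_m\phi^J$. Since $v$ has weight zero, this term contributes only at
order $r^{-2}$.

For the remaining term, expand the full field equations by weight:
\begin{equation} \label{expand}
E_I=w_I+e^m_{IJ}D_m\phi^J+(\text{weight}\geq2),\qquad
E^m_a=e^m_a+(\text{weight}\geq1).
\end{equation}
The coefficients depend on $x$ and $\phi$. The pair $e^m=(e^m_{[IJ]},e^m_a)$ is a
vector-valued equivariant two-form. It is $O(1/r)$, because it vanishes for
(\ref{flat}). The weight-two part of $\langle E,\delta_K\varphi\rangle$ is
\begin{equation}
K^ne^m_{IJ}D_n\phi^ID_m\phi^J+K^ne^m_aF^a_{nm}.
\end{equation}
Its image under $\Pi^{mn}$ is $K^mU^n-K^nU^m$, where $U^m=\ell(e^m)$.

Altogether,
\begin{equation}
K^mU^n-K^nU^m=-\epsilon^{mnlp}\nabla_lK_p+O(r^{-2}).
\end{equation}
Let $V$ be the order $1/r$ term of $U/2$. Dualizing, and using the Killing
equation, gives the first equation of (\ref{main}). The vector $V$ is built from
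the action alone. It is therefore the same for every $\zeta$, and it is real when
the action is real.

\subsection{Conservation of $V$}

Consider a configuration with $\phi$ constant and $A=0$. On it, (\ref{gauge})
reads
\begin{equation} \label{cons1}
\nabla_me^m_a=w(k_a).
\end{equation}
Linearize $E_I$ in $\phi$ about the same configuration. This gives the operator
\begin{equation}
\partial_Jw_I+e^m_{IJ}\nabla_m+f^{mn}_{IJ}\nabla_m\nabla_n+\cdots,
\end{equation}
which is symmetric because $E$ comes from an action. Apply it and its transpose to
a constant variation:
\begin{equation}
\partial_Jw_I=\partial_Iw_J-\nabla_me^m_{JI}+\nabla_m\nabla_nf^{mn}_{JI}-\cdots .
\end{equation}
At order $r^0$ the coefficients of second and higher derivatives are covariantly
constant on $M$. Their contributions are therefore $O(r^{-3})$, and
\begin{equation} \label{cons2}
\nabla_me^m_{IJ}=-(dw)_{IJ}+O(r^{-3}).
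\end{equation}
Equations (\ref{cons1}) and (\ref{cons2}) say that
$\nabla_me^m=-d_Gw+O(r^{-3})$. Applying $\ell$ gives $\nabla_mU^m=O(r^{-3})$. The
order $r^{-2}$ term of this equation is $\nabla_mV^m=0$, which completes the proof
of Theorem 1. $\square$

\subsection{The allowed spacetimes}

\noindent\textbf{Theorem 2.} \emph{Suppose $[\omega_G]\neq0$, and consider any
completion.}
\begin{enumerate}
\item[(a)] \emph{In Lorentzian signature there is a real one-form $a$ such that
every $\zeta\in\mathcal{S}$ satisfies
\begin{equation} \label{newmin}
\nabla_m\zeta=ia_m\zeta+iV^n\sigma_{mn}\zeta,\qquad\nabla_mV^m=0 .
\end{equation}}
\item[(b)] \emph{In Lorentzian signature, either $\mathcal{S}$ consists of constant
complex multiples of one spinor, or $M$ is locally isometric to Minkowski space,
$\mathbb{R}\times S^3$, AdS$_3\times\mathbb{R}$, or the Nappi-Witten plane wave.}
\item[(c)] \emph{If $M$ is closed and Riemannian with nonzero Euler
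characteristic, then $K\equiv0$ for every supercharge.}
\end{enumerate}

Equation (\ref{newmin}) is the new minimal Killing spinor equation, after a shift
of the R-symmetry gauge field and a choice of sign for $V$. Conversely, for a
model with an R-multiplet, the rigid limit of new minimal supergravity gives a
completion on every solution \cite{sw,fs,dfs,ckmtz}. This includes R-symmetric
linear gauge theories with Fayet-Iliopoulos terms. For these models the condition
in (a) is thus necessary and sufficient. The geometries in (b) are known maximally
supersymmetric backgrounds \cite{fs,dmfs}; what is new is that no choice of
couplings enlarges the list.

\medskip\noindent\emph{Proof.}
Define $\hat\nabla_m\zeta=\nabla_m\zeta-iV^n\sigma_{mn}\zeta$. By the appendix,
this induces the metric connection
$\hat\nabla_mK_n=\nabla_mK_n-\epsilon_{mnpq}K^pV^q$ on vectors. Theorem 1 says
that every $K_\zeta$ is parallel, so it vanishes everywhere or nowhere.

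(a) A nonzero $\zeta\in\mathcal{S}$ is therefore nowhere zero. The equation
$\hat\nabla(\zeta\otimes\bar\zeta)=0$ forces $\hat\nabla\zeta=ia_\zeta\zeta$, with
$a_\zeta$ real. We must show that $a_\zeta$ is independent of $\zeta$.

For nonzero $\zeta,\eta\in\mathcal{S}$, the product
$K_\zeta\cdot K_\eta\propto|\zeta\eta|^2$ is constant. So the two spinors are
independent over $\mathbb{C}$ everywhere, or proportional everywhere. In the first
case, the equation for $\zeta+\eta$ gives $a_\zeta=a_{\zeta+\eta}=a_\eta$. In the
second, write $\eta=t\zeta$. Since $K_\eta$ and $K_{\zeta+\eta}$ are parallel,
$|t|$ and $|1+t|$ are constant. Hence $t$ is constant, and again $a_\eta=a_\zeta$.

(b) If the first alternative fails, $\mathcal{S}$ contains two pointwise
independent solutions of (\ref{newmin}). Their four vector bilinears are parallel
and span the complexified tangent space. We obtain a real orthonormal frame $Y_A$
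of solutions of (\ref{main}). These are Killing vectors, and
\begin{equation} \label{bracket}
[Y_A,Y_B]=-2\epsilon_{ABCD}Y^CV^D .
\end{equation}

Let $H_{mnp}=\epsilon_{mnpq}V^q$. Equation (\ref{main}) says that $dH=0$ and
$dY_A^\flat=2\iota_{Y_A}H$. So $Y_A$ preserves $H$, and therefore $[Y_A,V]=0$.
Write $V=V^BY_B$. By (\ref{bracket}), $V^B[Y_A,Y_B]=0$, and it follows that the
$V^B$ are constant.

The frame thus spans a Lie algebra with totally antisymmetric structure constants.
So $M$ is locally a Lie group with a bi-invariant metric. The four listed
geometries correspond to $V$ zero, timelike, spacelike and null.

(c) In Euclidean signature $K$ is a complex null vector, so its real and imaginary
parts have equal length. If $K$ is nowhere zero, then so is ${\rm Re}\,K$, and the
Euler characteristic vanishes. $\square$

\medskip\noindent\textbf{Example 1: AdS$_4$}

The groups in (b) have Ricci tensor proportional to $V_mV_n-h_{mn}V^2$, so the
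only Einstein space among them is flat. A model with $[\omega_G]\neq0$ therefore
preserves at most two real supercharges, $\zeta$ and $i\zeta$, on any Lorentzian
Einstein space with nonzero cosmological constant. On AdS$_4$ this bound is
attained by the new minimal background of \cite{lpr}.

The supercharges of $OSp(1|4)$ correspond to solutions of
\begin{equation} \label{killing}
\nabla_m\zeta=-\frac{i}{2r}\sigma_m\bar\zeta .
\end{equation}
A nonreal multiple of a nonzero solution is not a solution. So at most one of
these four supercharges can be preserved, even on an open subset of AdS$_4$.

\medskip\noindent\textbf{Example 2: $S^4$}

The Killing spinor equations on $S^4$ have the form
$\nabla_m\zeta\propto\sigma_m\bar\zeta$ and
$\nabla_m\bar\zeta\propto\bar\sigma_m\zeta$. If either spinor vanishes on an open
set, both vanish identically. Hence every nonzero solution has $K\not\equiv0$, and
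(c) excludes it. The vanishing of the Fayet-Iliopoulos parameter found in
\cite{js} already follows from one supercharge, whatever couplings are added.

\section{Models with trivial class}
\label{sect:trivial}

Let $\zeta_1,\zeta_2$ solve (\ref{killing}), and set $y=\zeta_2\zeta_1$. Then
\begin{equation} \label{dy}
\partial_my=-\frac{i}{2r}\left(\zeta_2\sigma_m\bar\zeta_1
-\zeta_1\sigma_m\bar\zeta_2\right)
\end{equation}
is real, so ${\rm Im}\,y$ is constant. For a generic pair this constant is
nonzero. Then $y$ vanishes nowhere on AdS$_4$, and the pair generates $osp(1|2)$.
For the two Poincar\'e supercharges, $y$ is real and is nonzero on the Poincar\'e
patch.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $M\subset{\rm AdS}_4$ be a connected
open set on which $y\neq0$. The model has a completion on $M$ preserving the real
span of $\zeta_1,\zeta_2$ if and only if $[\omega_G]=0$. In that case the
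completion can be given by a globally defined, gauge-invariant, two-derivative
Lagrangian.}

\medskip
Necessity follows from Example 1. The rest of this section proves sufficiency.

We use the following facts about off-shell multiplets on AdS$_4$
\cite{ajkl,fs,js}. The transformations of chiral and vector multiplets commute
with equivariant holomorphic maps of the target. They satisfy $Q_\zeta^2=2iL_K$ up
to a gauge transformation, where $L_K$ is the Lie derivative. The Yang-Mills
Lagrangian $\mathcal{L}_{YM}$ is invariant. So is the superspace integral
$\mathcal{L}[\mathcal{K}]$ of any $G$-invariant real function $\mathcal{K}$ on the
target. Its bosonic part is
\begin{equation} \label{LK}
\mathcal{K}_{i\bar\jmath}\left(F^i\bar F^{\bar\jmath}
-D_m\phi^iD^m\bar\phi^{\bar\jmath}\right)
+i\mathsf{D}^ak^i_a\mathcal{K}_i
+\frac1r\left(\mathcal{K}_iF^i+{\rm c.c.}\right)+\frac{3}{r^2}\mathcal{K},
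\end{equation}
where $F^i$ and $\mathsf{D}^a$ are the auxiliary fields. The Lagrangian is linear
in $\mathcal{K}$, and its invariance does not require $\mathcal{K}_{i\bar\jmath}$
to be invertible. For a neutral chiral multiplet $\Lambda$,
\begin{equation} \label{Fterm}
\mathcal{L}[\Lambda+\bar\Lambda]=\frac1r\left([\Lambda]_F+{\rm c.c.}\right),
\qquad [\Lambda]_F=F_\Lambda+\frac3r\Lambda ,
\end{equation}
and $[\Lambda]_F$ is invariant by itself.

\subsection{A potential on the affine bundle}

Let $\alpha$ satisfy (\ref{exact}), and set $\beta=-i\alpha^{0,1}$. This form is
$G$-invariant. It is $\bar\partial$-closed because $d\alpha$ has type $(1,1)$.

Let $\hat X=X\times\mathbb{C}$, with fiber coordinate $u$ and with $G$ acting only
on $X$. On a small patch of $X$ choose $f$ with $\bar\partial f=\beta$, and declare
$\phi^i$ and $u-f$ to be holomorphic coordinates. Two choices of $f$ differ by a
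holomorphic function, so $\hat X$ is a holomorphic affine bundle over $X$. Its
complex structure is characterized by $\bar\partial u=\beta$. Hence both $G$ and
the translations of $u$ act holomorphically.

From $\bar\partial u=\beta$ and $\partial u=du-\beta$ we find
\begin{equation}
\frac i2(\bar\partial-\partial)(u+\bar u)=\alpha+d\,{\rm Im}\,u .
\end{equation}
The exterior derivative of the right side is $\omega$, and its contraction with
$k_a$ is $-\mu_a$. So $u+\bar u$ is a global invariant potential for the pullback
of $(\omega,\mu)$ to $\hat X$.

In flat space the fiber multiplet drops out of $\mathcal{L}[u+\bar u]$. On AdS$_4$
it does not, because of (\ref{Fterm}). We will cancel its contribution while
keeping two supercharges.

\subsection{An F-term for nonchiral fields}

Write $Q_1,Q_2$ for the two supercharges. Define the Killing vectors
\begin{equation}
K_{11}=\zeta_1\sigma\bar\zeta_1,\qquad K_{22}=\zeta_2\sigma\bar\zeta_2,\qquad
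K_{12}=\tfrac12\left(\zeta_1\sigma\bar\zeta_2+\zeta_2\sigma\bar\zeta_1\right),
\end{equation}
with Lie derivatives $L_{11},L_{22},L_{12}$. The defining relation of $osp(1|4)$
is $L_{K_\zeta}\eta=B(\zeta,\eta)\zeta$, where $B$ is a constant symplectic form
proportional to $r^{-1}{\rm Im}(\zeta\eta)$. With $c=B(\zeta_1,\zeta_2)$, it gives
\begin{equation} \label{lie}
\begin{aligned}
L_{11}\zeta_1&=0, & 2L_{12}\zeta_1&=-c\zeta_1, & L_{22}\zeta_1&=-c\zeta_2,\\
L_{11}\zeta_2&=c\zeta_1, & 2L_{12}\zeta_2&=c\zeta_2, & L_{22}\zeta_2&=0 .
\end{aligned}
\end{equation}
This action is traceless, so all three vectors preserve $y$.

\medskip\noindent\textbf{Lemma 2.} \emph{For any smooth invariant complex function
$u$ of the scalars,
\begin{equation}
\mathcal{I}[u]=\frac{1}{2y}\left(Q_1Q_2u+2icu\right)
\end{equation}
is invariant under $Q_1$ and $Q_2$. For a neutral chiral multiplet,
$\mathcal{I}[\Lambda]$ equals $[\Lambda]_F$ up to a divergence.}

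\medskip\noindent\emph{Proof.}
The supercharges act on the fields but not on the parameters. Hence
\begin{equation}
Q_\zeta^2(Q_\eta u)=2i\left(K_\zeta\cdot\partial(Q_\eta u)
-Q_{L_{K_\zeta}\eta}\,u\right).
\end{equation}
Use this and its polarization, together with (\ref{lie}) and
$Q_2Q_1Q_2=\{Q_1,Q_2\}Q_2-Q_1Q_2^2$. We find
\begin{equation}
\begin{split}
Q_1(Q_1Q_2u)&=2iK_{11}\cdot\partial(Q_2u)-2icQ_1u,\\
Q_2(Q_1Q_2u)&=4iK_{12}\cdot\partial(Q_2u)-2iK_{22}\cdot\partial(Q_1u)-2icQ_2u .
\end{split}
\end{equation}
The last term in each line cancels the variation of $2icu$. The other terms are
derivatives along Killing vectors that preserve $y$, so they are divergences after
division by $y$.

For a chiral multiplet,
$Q_1Q_2\Lambda=2yF_\Lambda+2i\zeta_2\sigma^m\bar\zeta_1\partial_m\Lambda$. After an
integration by parts, $\mathcal{I}[\Lambda]-[\Lambda]_F=\rho(x)\Lambda$ for some
function $\rho$. Both terms on the left are invariant. So the variation
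$\sqrt2\rho\,\zeta_1\chi_\Lambda$ is a divergence for arbitrary $\chi_\Lambda$.
Since $\zeta_1$ is nowhere zero, $\rho=0$. $\square$

\subsection{The Lagrangian}

For chiral multiplets valued in $\hat X$, take
\begin{equation} \label{newL}
\mathcal{L}=\mathcal{L}\left[u+\bar u+r(W+\bar W)\right]+\mathcal{L}_{YM}
-\frac1r\left(\mathcal{I}[u]+{\rm c.c.}\right).
\end{equation}
Each term is invariant under $Q_1$ and $Q_2$.

Now translate the fiber multiplet by an arbitrary neutral chiral multiplet
$\Lambda$. The first term changes by (\ref{Fterm}), and by Lemma 2 the last term
cancels this change. So the action does not depend on the fiber multiplet. The
transformations of the other fields do not involve that multiplet either. Hence
(\ref{newL}) defines a supersymmetric theory with target $X$.

To remove the fiber multiplet explicitly, set to zero the lowest, $\Theta$ and
$\Theta\Theta$ components of the superfield $u$. These conditions are gauge
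invariant and globally defined, and they determine the fiber multiplet
algebraically. The result is a global, gauge-invariant, two-derivative Lagrangian
on $X$.

At order $r^0$ this is the off-shell form of (\ref{flat}), because $u+\bar u$ is a
potential for $(\omega,\mu)$. The term $\mathcal{I}[u]$ is at most linear in the
auxiliary fields, so they can be eliminated as usual. Condition (iii) holds with
$Q^2\varphi=2i\delta_K\varphi$. This proves Theorem 3. $\square$

\medskip\noindent\textbf{Example 1: the Poincar\'e patch}

Take the metric $r^2z^{-2}(dx^2+dz^2)$, so that $y\propto1/z$ and $c=0$. Impose the
conditions above and use (\ref{dy}). The bosonic part of $\mathcal{I}[u]$ becomes
\begin{equation}
-\beta_{\bar\jmath}\bar F^{\bar\jmath}
+2r\,\partial^m(\log y)\,\beta_{\bar\jmath}D_m\bar\phi^{\bar\jmath}.
\end{equation}
Eliminating the auxiliary fields gives the bosonic Lagrangian
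\begin{equation}
\begin{split}
&-g_{i\bar\jmath}D_m\phi^iD^m\bar\phi^{\bar\jmath}-\tfrac14F^a_{mn}F^{a\,mn}
-\tfrac12\mu_a\mu_a-\left|\bar\partial\bar W+\frac2r\beta\right|^2
+\frac3r(W+\bar W)\\
&\qquad-2\,\partial^m(\log y)\left(\beta_{\bar\jmath}D_m\bar\phi^{\bar\jmath}
+{\rm c.c.}\right).
\end{split}
\end{equation}
As a check, suppose a global invariant potential exists, and take
$\beta=\frac12\bar\partial\mathcal{K}$. Since $\Box\log y=3/r^2$, the second line
integrates by parts to $3\mathcal{K}/r^2$. We recover the scalar potential of
\cite{ajkl,fs,js}.

\medskip\noindent\textbf{Example 2: an exact K\"ahler form with no potential}

Let $G$ be trivial, and let $X=\{|\phi|>1\}\subset\mathbb{C}^2$. The form
\begin{equation}
\tau=\frac{\bar\phi_1d\bar\phi_2-\bar\phi_2d\bar\phi_1}{|\phi|^4}
\end{equation}
is $\bar\partial$-closed. It is not $\bar\partial$-exact, because
$\tau\wedge d\phi_1\wedge d\phi_2$ has nonzero integral over a sphere about the
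origin. Set
\begin{equation}
\alpha=\frac i2(\bar\partial-\partial)|\phi|^2+\varepsilon(\tau+\bar\tau).
\end{equation}
Then $\omega=d\alpha$ has type $(1,1)$. Since $\partial\tau$ is bounded on $X$,
$\omega$ is positive for small $\varepsilon>0$, and defines an incomplete K\"ahler
metric.

Suppose $\omega=i\partial\bar\partial\mathcal{K}$ globally. As $X$ is simply
connected, $\alpha-\frac i2(\bar\partial-\partial)\mathcal{K}$ would be exact.
Taking its $(0,1)$ part would make $\tau$ $\bar\partial$-exact, a contradiction. So
there is no global potential, even up to additive constants.

By the criterion of \cite{ks,ds}, this model has no Ferrara-Zumino multiplet, and
the old minimal Lagrangian is not defined for it. Theorem 3 nevertheless places it
on global AdS$_4$ with $osp(1|2)$ supersymmetry. The two preserved spinors cannot
solve a common equation (\ref{newmin}), by the proof of Theorem 2(b). This rigid
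theory therefore does not arise from the standard coupling to either minimal
supergravity.

\section{Background principle}
\label{sect:background}

The background principle \cite{ajkl} relates classical consistency on AdS$_4$ to
the absence of new anomalies on coupling to supergravity. For gauged sigma models,
the additional anomaly polynomial contains a factor $\phi^*c_1(L)$, where $L$ is
the equivariant Bagger-Witten line bundle \cite{js,distler}. In real cohomology
this factor is a nonzero multiple of $[\Omega]$. It was shown in \cite{js} that the
classical constraints on AdS$_4$ make it vanish.

Our results turn this implication into an equivalence. If $[\omega_G]=0$, the
factor vanishes in real cohomology for every configuration, by (\ref{dG}). If
$[\omega_G]\neq0$, it is nonzero for the configuration $\varphi_0$ of (\ref{ell}),
pulled back to $\Sigma\times T^2$. By Theorem 3, the factor therefore vanishes for
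all spacetimes and configurations exactly when the model can be placed on AdS$_4$
with two of its Killing spinors.

The number two matters here. The two-derivative Lagrangians with four supercharges
need a global potential \cite{ajkl,bk}. The last example shows that this is a
strictly stronger condition.

\section{Conclusions and outlook}

We have shown that the constraint on Fayet-Iliopoulos parameters and K\"ahler
forms does not depend on supergravity, and cannot be evaded by higher-derivative
couplings. A nontrivial equivariant K\"ahler class forces the new minimal geometry
on a Lorentzian spacetime. A trivial class is exactly what is needed to preserve
half of the supersymmetry of AdS$_4$.

Three questions remain outside these results. Theorem 1 does not constrain
Euclidean supercharges with $K\equiv0$, which do exist on Hermitian manifolds
\cite{dfs,ktz}. We have not decided when higher-derivative couplings can restore
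all of $OSp(1|4)$ in a model with trivial class but no potential. Finally, we have
not treated quantum corrections. It would be interesting to derive
(\ref{identity}) as a Ward identity, which could extend Theorem 1 to theories
without a Lagrangian.

\appendix

\section{Spinor identities}

We choose the orientation so that
\begin{equation}
\sigma^{[m}\bar\sigma^n\sigma^{p]}=i\epsilon^{mnpq}\sigma_q,\qquad
\bar\sigma^{[m}\sigma^n\bar\sigma^{p]}=-i\epsilon^{mnpq}\bar\sigma_q .
\end{equation}
With $\sigma^{mn}=\frac14(\sigma^m\bar\sigma^n-\sigma^n\bar\sigma^m)$, it follows
that
\begin{equation} \label{sig}
\bar\sigma^l\sigma^{mn}+\bar\sigma^{mn}\bar\sigma^l=-i\epsilon^{lmnp}\bar\sigma_p .
\end{equation}
For commuting spinors, $K^m=\zeta\sigma^m\bar\zeta=\bar\zeta\bar\sigma^m\zeta$.

We first compute the weight-two part of (\ref{j}). The chiral fermions contribute
\begin{equation}
2g_{i\bar\jmath}D_m\bar\phi^{\bar\jmath}D_n\phi^i\;
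\zeta\sigma^m\bar\sigma^l\sigma^n\bar\zeta .
\end{equation}
The part of the spinor bilinear symmetric in $m,n$ gives a term of type $s$. The
antisymmetric part gives
\begin{equation}
-2i\epsilon^{lpmn}K_p\,g_{i\bar\jmath}D_m\bar\phi^{\bar\jmath}D_n\phi^i
=\epsilon^{lpmn}K_p\,\omega_{IJ}D_m\phi^ID_n\phi^J .
\end{equation}
For the gauginos, $Q\bar\lambda^a=\bar\zeta(-\bar\sigma^{mn}F^a_{mn}+i\mu_a)$. By
(\ref{sig}), the terms linear in the field strength are
\begin{equation}
i\mu_aF^a_{mn}\,\bar\zeta\left(\bar\sigma^l\sigma^{mn}
+\bar\sigma^{mn}\bar\sigma^l\right)\zeta=\epsilon^{lpmn}K_p\,\mu_aF^a_{mn}.
\end{equation}
These two contributions sum to $\epsilon^{lpmn}K_p\Omega_{mn}$. All other terms in
$j^l$ have weight zero, one or four.

Next, suppose $\nabla_m\zeta=iV^q\sigma_{mq}\zeta$ at a point. Then (\ref{sig})
gives, at that point,
\begin{equation}
\nabla_mK_n=iV^q\,\bar\zeta\left(\bar\sigma_n\sigma_{mq}
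+\bar\sigma_{mq}\bar\sigma_n\right)\zeta=\epsilon_{mnpq}K^pV^q .
\end{equation}
This identifies the connection on vectors used in the proof of Theorem 2.

\end{document}
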